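# Analytic level sets of total variation minimizers from a mean value inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnett, Le and Vese showed that minimizers of a total variation functional with an analytic convolution kernel have real analytic level sets. We give a short proof that quotes no regularity theorem for minimal surfaces or for nonlinear equations. The new step is a direct improvement of flatness. The mean value inequality, applied on both sides of a slab, shows that the height of the surface almost equals its own mollification, and Taylor's formula then gives a flatter slab.

## 1. Introduction

### The theorem

Let $d=n+1\ge2$, $\lambda>0$ and $1\le p,q<\infty$. Let $K$ be a positive, even, bounded, real analytic kernel on $\mathbb R^d$, with $\int K=1$, such that $K*w$ determines $w$. Write $TV(v)=|Dv|(\mathbb R^d)$ and $BV=\{v\in L^1_{\rm loc}:TV(v)<\infty\}$. Given $f\in L^1$, let $u\neq f$ minimize
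$$\mathcal E(v)=TV(v)+\lambda\|K*(f-v)\|_p^q$$
over $BV$. Put
$$F=K*(f-u),\qquad J=q\|F\|_p^{q-p}|F|^{p-1}\operatorname{sgn}F,\qquad g=\lambda K*J .$$
Since $K\in L^p$ and $J\in L^{p'}$, the function $g$ is bounded.

We understand analyticity of the kernel in the sense in which it is used in [GLV], in the proofs of Lemma 2 and Theorem 1:

**(A)** The convolutions $K*(f-u)$ and $K*J$ are real analytic.

Both $f-u$ and $J$ lie in $L^1+L^\infty$. So (A) holds whenever $\|\partial^\beta K\|_1+\|\partial^\beta K\|_\infty\le C^{|\beta|+1}\beta!$, as it does for the Gaussian and Poisson kernels. The appendix shows that the theorem is false if $K$ is only assumed analytic at each point.

Let $E_c=\{u>c\}$. Let $M_c$ be its reduced boundary and $\nu_c$ its inner unit normal. As usual, $\{u=c\}$ refers to the precise representative of $u$, the limit of its averages over balls.

**Theorem.**

(a) *For almost every $c$, every point of $M_c$ has a neighbourhood $V$ in which, after a rotation, $M_c$ is the graph $S$ of a real analytic function $\varphi$. On $S$ we have $\nu_c=(\nabla\varphi,-1)/\sqrt{1+|\nabla\varphi|^2}$, and*
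$$\operatorname{div}\frac{\nabla\varphi}{\sqrt{1+|\nabla\varphi|^2}}=-g(y,\varphi(y)).\tag{1}$$

(b) *Let $U$ be an open set on which $Du$ is absolutely continuous and $\nabla u\ne0$ almost everywhere. Then for almost every $c$,*
$$\mathcal H^n\big(U\cap(\{u=c\}\,\triangle\,M_c)\big)=0,\qquad \nu_c=\frac{\nabla u}{|\nabla u|}\quad\mathcal H^n\text{-a.e. on }U\cap M_c .$$

Thus, for almost every $c$, almost every point of $U\cap\{u=c\}$ has a neighbourhood $V\subset U$ with $\mathcal H^n((V\cap\{u=c\})\triangle S)=0$, where $S$ is an analytic graph that satisfies (1) and has normal $\nabla u/|\nabla u|$. This is the main result, Theorem 1, of [GLV]. For $d=1$ only (b) has content, and its proof applies with $M_c$ a finite set.

### Known proofs

The proof in [GLV] starts from a $C^1$ graph. It then invokes $W^{2,2}\cap C^{1,\alpha}$ regularity for the mean curvature equation, Schauder's theorem, and Hopf's analyticity theorem [H]. The $C^1$ graph is attributed to standard properties of $BV$ functions. Those properties give only rectifiability. To obtain a graph in a full neighbourhood one needs an $\varepsilon$-regularity theorem.

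The standard complete argument has three parts.

1. *Level sets have prescribed mean curvature.* The argument goes back to [BDG]. See [IMS] for total variation regularization.
2. *The reduced boundary is $C^{1,\alpha}$.* This is the hard part, due to De Giorgi [DG], Allard [Al] and Massari [Ms]. The usual proofs use Lipschitz and harmonic approximation. Other methods are due to Caffarelli and Córdoba [CC] and Savin [S]. The simplest proof I know is that of De Philippis, Gasparetto and Schulze [DGS].
3. *The graph is analytic.* Besides [H], see [KN] and [B].

### What is new

The new ingredient is the proof of improvement of flatness, Lemma 3. Like [DGS], it starts from a mean value inequality of Michael–Simon type [MS], used at the top and the bottom of a slab. From there, [DGS] prove a partial Harnack inequality and iterate it to get decay of oscillation. They then extract a limit of vertically stretched surfaces by compactness, and prove that it is harmonic by a viscosity argument and a maximum principle for varifolds.

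Here all of those steps are replaced by two inequalities and one Taylor expansion. There is no approximating graph, no limiting equation and no compactness argument. We prove only the case needed for the theorem, whereas [DGS] treat general varifolds.

The remaining steps adapt known ideas and are written out in full. For analyticity we use the parameter trick of Masuda [Md] and Angenent [An], which goes from $C^{1,\alpha}$ to analytic in one step.

### Facts used without proof

The first four facts concern arbitrary sets and functions, not minimizers. We write $P$ for perimeter and $\Psi_t=\mathrm{id}+tX$.

* **Coarea** [AFP, Theorem 3.40]. For $v\in BV$ and Borel $Z$, $|Dv|(Z)=\int\mathcal H^n(Z\cap\partial^*\{v>c\})\,dc$.
* **Reduced boundary** [Mg, Theorems 15.5, 15.9]. Let $P(E)<\infty$, $M=\partial^*E$ and $\mu=\mathcal H^n|_M$. Then $D\chi_E=\nu\mu$, so $\chi_E$ is a.e. constant on any connected open set that misses $M$. For $x\in M$, the sets $(E-x)/r$ converge in $L^1_{\rm loc}$ to $\{y\cdot\nu(x)>0\}$ as $r\to0$, and their perimeter measures converge weakly to $\mathcal H^n|_{\nu(x)^\perp}$.
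* **First variation** [Mg, Theorem 17.5, Proposition 17.8]. For $X\in C_c^\infty$ and continuous $g$, the derivatives of $P(\Psi_tE)$ and $\int g(\chi_{\Psi_tE}-\chi_E)$ at $t=0$ are $\int\operatorname{div}_MX\,d\mu$ and $-\int gX\cdot\nu\,d\mu$. Here $\operatorname{div}_MX=\operatorname{div}X-\nu\cdot DX\,\nu$.
* **Differentiation** [EG, §§6.1, 2.3]. For $v\in BV$ and a.e. $x$, $(v(x+ry)-v(x))/r\to\nabla v(x)\cdot y$ in $L^1_{\rm loc}(dy)$. A Borel set of finite $\mathcal H^n$ measure has $n$-dimensional density zero at $\mathcal H^n$-a.e. point outside it.
* **Poisson's equation** [GT, Theorems 8.33, 8.34]. Let $B$ be the unit ball of $\mathbb R^n$ and $0<\alpha<1$. For $G,H\in C^\alpha(\bar B)$, with $G$ vector valued, and $b\in C^{1,\alpha}(\bar B)$, the problem $\Delta v=\operatorname{div}G+H$, $v|_{\partial B}=b|_{\partial B}$ has a unique weak solution $v=\mathcal S(G,H,b)\in C^{1,\alpha}(\bar B)$. The linear map $\mathcal S$ is bounded.
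* **Analytic implicit function theorem** [BT, §4.5]. Let $T(\omega,v)$ be an analytic map of Banach spaces near $(0,0)$, with $T(0,0)=0$ and $D_vT(0,0)=0$. Then near $(0,0)$ the solutions of $v=T(\omega,v)$ form the graph of an analytic map $\omega\mapsto v$.

## 2. The mean curvature of level sets

**Lemma 1.** *For almost every $c$, the set $E=E_c$ has finite perimeter and satisfies*
$$\int\operatorname{div}_MX\,d\mu=-\int g\,X\cdot\nu\,d\mu\qquad\text{for all }X\in C^1_c(\mathbb R^d;\mathbb R^d).\tag{2}$$

*Proof.* The function $F$ is analytic and not identically zero, so $F\neq0$ a.e. Hence, even for $p=1$, the derivative of $\lambda\|F-tK*h\|_p^q$ at $t=0$ exists for every compactly supported $h\in BV$. It equals $-\lambda\int J\,(K*h)=-\int gh$. Using $\mathcal E(u+th)\ge\mathcal E(u)$ and the convexity of $TV$, and letting $t\downarrow0$, we get
$$TV(u+h)\ge TV(u)+\int gh.\tag{3}$$

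Let $v=\max(a,\min(u,b))$ with $a<b$. By coarea, $TV(u)=TV(v)+TV(u-v)$. Also $TV(u+h)\le TV(v+h)+TV(u-v)$. So (3) holds with $v$ in place of $u$. Take $h=v\circ\Psi_t^{-1}-v$, where $X\in C_c^\infty$ and $|t|\,\|DX\|_\infty<1$. By coarea and Fubini,
$$\int_a^b\Big[P(\Psi_tE_c)-P(E_c)-\int g\,(\chi_{\Psi_tE_c}-\chi_{E_c})\Big]dc\ge0 .$$
Since $a<b$ are arbitrary, the bracket is nonnegative for a.e. $c$. One null set of levels serves for all rational $t$ and a countable family of fields $X$ dense in $C_c^1$. Differentiating at $t=0$ gives (2) for these fields, and hence for all. ∎

## 3. The reduced boundary is $C^{1,\alpha}$

In this section $E$ is any set of finite perimeter that satisfies (2) with $|g|\le\Lambda$. Replacing $E$ by $(E-x)/r$ replaces $\Lambda$ by $\Lambda r$.

Let $k(y)=\kappa(1-|y|^2)_+^3\in C^2(\mathbb R^d)$, with $\kappa$ chosen so that $k$ has integral $1$ over each hyperplane through $0$. Put $k_r(y)=r^{-n}k(y/r)$ and
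$$A_rh(x)=\int k_r(y-x)\,h(y)\,d\mu(y),\qquad x\in\mathbb R^d .$$
However rough $M$ is, $A_rh$ is a $C^2$ function on $\mathbb R^d$. If $x\in M$ and $h$ is continuous, then $A_rh(x)\to h(x)$ as $r\to0$, by the convergence of blow-ups.

**Lemma 2 (mean value inequality).** *Let $x\in M$. Then $e^{\Lambda r}A_r1(x)$ is nondecreasing in $r$, and hence at least $1$. If $h$ is affine and $h\ge0$ on $M\cap B_r(x)$, then*
$$h(x)\le e^{\Lambda r}A_r\big(h+\Lambda r^2|\nabla h|\big)(x).$$

*Proof.* Take $x=0$ and $0<s\le r$. Write $I(s)=A_sh(0)$ and $\theta(s)=A_s1(0)$. Let
$$X=k_s(y)\Big(h(y)\,y+\tfrac18(s^2-|y|^2)\nabla h\Big).$$
The gradient of $\frac18(s^2-|y|^2)k_s$ is $-k_sy$, so the two terms containing $\nabla h$ in $\operatorname{div}_MX$ cancel. Since $k_s$ is radially decreasing, we have on $M$
$$\operatorname{div}_MX=h\operatorname{div}_M(k_sy)\ge h\,(nk_s+y\cdot\nabla k_s)=-sh\,\partial_sk_s .$$
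Also $|X|\le sk_s(h+s|\nabla h|)$ on $M$. So (2) gives
$$I'\ge-\Lambda\,(I+s|\nabla h|\theta).$$
The case $h=1$ shows that $e^{\Lambda s}\theta$ is nondecreasing. It follows that $e^{\Lambda s}(I+\Lambda s^2|\nabla h|\theta)$ is nondecreasing too. Its limit at $s=0$ is $h(0)$. ∎

Below, $C$ denotes constants that depend only on $n$.

**Lemma 3 (improvement of flatness).** *There are $\eta,\delta_0\in(0,\frac14)$, depending only on $n$, with the following property. Let $x\in M$, $a\in\mathbb R^d$ with $|a|\le2$, $0<\delta\le\delta_0$ and $\Lambda r\le\delta\varepsilon$. Suppose that for all $y\in M\cap B_r(x)$ and $0<s\le r$,*
$$e^{\Lambda s}A_s1(y)\le1+\delta,\qquad|a\cdot(y-x)|\le\varepsilon r .$$
*Then there is $a'$ with $|a'-a|\le C\varepsilon$ and*
$$|a'\cdot(y-x)|\le\tfrac\varepsilon2\,\eta r\qquad\text{for all }y\in M\cap B_{\eta r}(x).$$

*Proof.* Rescale so that $x=0$ and $r=1$. Put $h(y)=a\cdot y$ and $w=e^{\Lambda/2}A_{1/2}h$. At $y\in M\cap B_{1/2}$, apply Lemma 2 with radius $\frac12$ to the two functions $\varepsilon\pm h$:
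$$\varepsilon\pm h(y)\le(1+\delta)(\varepsilon+\Lambda)\pm w(y).$$
Since $\Lambda\le\delta\varepsilon$, these two inequalities give
$$|h-w|\le3\delta\varepsilon\qquad\text{on }M\cap B_{1/2}.\tag{4}$$
In particular $|w(0)|\le3\delta\varepsilon$. Differentiating the kernel gives, on $B_{1/4}$,
$$|\nabla w|+|D^2w|\le C\varepsilon\,e^{\Lambda}\mu(B_{3/4})\le C\varepsilon\,e^\Lambda A_11(0)\le C\varepsilon .$$
Let $a'=a-\nabla w(0)$. By (4) and Taylor's formula for $w$,
$$|a'\cdot y|\le6\delta\varepsilon+C\varepsilon\eta^2\qquad\text{on }M\cap B_\eta .$$
Choose $\eta$ with $C\eta\le\frac14$, and then $\delta_0=\eta/24$. ∎

What remains of this section is the usual iteration.

**Proposition 4.** *Let $0\in M$ and $\nu(0)=-e_d$. Then near $0$ the set $E$ agrees a.e. with the subgraph of a $C^{1,\alpha}$ function $\varphi$, where $\eta^\alpha=\frac12$.*

*Proof.* Fix a small $\delta\le\delta_0$, depending only on $n$. Write $x=(x',x_d)$.

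*The starting scale.* Blow up $E$ at $0$. Then $\Lambda\to0$, and $A_11(x)$ converges locally uniformly to
$$\int_{\{y_d=0\}}k(y-x)\,d\mathcal H^n(y)=(1-x_d^2)_+^{3+n/2}.$$
This limit is at most $1$, with equality only if $x_d=0$. On $M$, Lemma 2 gives $1\le e^{\Lambda s}A_s1\le e^\Lambda A_11$ for $s\le1$. So after a large dilation $\Lambda\le\delta^2$, and
$$e^{\Lambda s}A_s1(x)\le1+\delta,\qquad|x_d|\le\delta/2\qquad(x\in M\cap B_2,\ 0<s\le1).$$
Let $D=\{|x'|<\frac14\}$ and $Q=D\times(-\frac14,\frac14)$. The caps $Q\cap\{x_d>\delta\}$ and $Q\cap\{x_d<-\delta\}$ miss $M$, so $\chi_E$ is a.e. constant on each. By the $L^1$ convergence of the blow-ups, we may assume that it is $0$ on the upper cap and $1$ on the lower one.

*Iteration.* At $x\in M\cap Q$, apply Lemma 3 repeatedly, with $r=\eta^j$, $\varepsilon=2^{-j}\delta$ and $a_0=e_d$. The resulting vectors satisfy $|a_{j+1}-a_j|\le C2^{-j}\delta$. So they stay in $B_2$ and converge to some $a$ with $|a-a_j|\le C2^{-j}\delta$. For $y\in M\cap Q\setminus\{x\}$, choosing $j$ with $\eta^{j+1}\le|y-x|<\eta^j$ gives $|a\cdot(y-x)|\le C\delta|y-x|^{1+\alpha}$. Dividing by the last coordinate of $a$, we obtain $\beta_x\in\mathbb R^n$ with
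$$|y_d-x_d-\beta_x\cdot(y'-x')|\le C\delta|y-x|^{1+\alpha},\qquad|\beta_x|\le C\delta.\tag{5}$$
For small $\delta$ this implies $|y_d-x_d|\le|y'-x'|$. So $M\cap Q$ is the graph of a $1$-Lipschitz function $\varphi$ on a subset of $D$.

*The graph.* This subset is dense, since otherwise an open vertical tube missing $M$ would join the two caps. So $\varphi$ extends continuously to $D$. The parts of $Q$ above and below its graph are connected and miss $M$. Hence $E\cap Q$ is a.e. the subgraph.

Since the $\beta_x$ are bounded, (5) extends by limits to the whole graph. Thus $\varphi$ is differentiable and
$$|\varphi(y')-\varphi(x')-\nabla\varphi(x')\cdot(y'-x')|\le C|y'-x'|^{1+\alpha}.$$
For $x',y'\in\frac13D$ and $|\xi|=|x'-y'|$, apply this to the pairs $(x',y')$, $(x',y'+\xi)$ and $(y',y'+\xi)$. The result is $|(\nabla\varphi(x')-\nabla\varphi(y'))\cdot\xi|\le C|\xi|^{1+\alpha}$. So $\nabla\varphi\in C^\alpha(\frac13D)$. ∎

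## 4. Analyticity: proof of (a)

Take $c$ as in Lemma 1 and a point of $M_c$. Choose coordinates in which this point is $0$ and $\nu_c(0)=-e_d$. By Proposition 4, near $0$ the set $M_c$ is the graph of some $\varphi\in C^{1,\alpha}$, with the stated normal, and $\varphi(0)=0$, $\nabla\varphi(0)=0$. Testing (2) with $X=\psi(x')e_d$, cut off vertically away from the graph, gives
$$\int N(\nabla\varphi)\cdot\nabla\psi\,dy=\int g(y,\varphi)\,\psi\,dy,\qquad N(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}} .$$
This is (1) in weak form.

Let $Y=C^{1,\alpha}(\bar B)$ and $\varphi_\rho(y)=\varphi(\rho y)/\rho$, so that $\|\varphi_\rho\|_Y=O(\rho^\alpha)$ as $\rho\downarrow0$. For $a\in\mathbb R^n$ with $|a|\le\frac14$, put
$$\Phi_a(y)=y+(1-|y|^2)\,a,\qquad L_a=(D\Phi_a)^{-1},\qquad j_a=\det D\Phi_a .$$
Since $(1-|y|^2)_+a$ is $\frac12$-Lipschitz, $\Phi_a$ is a diffeomorphism of $\bar B$ that fixes $\partial B$. By a change of variables, $v=\varphi_\rho\circ\Phi_a$ is a weak solution of
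$$\operatorname{div}\big(j_aL_aN(L_a^{T}\nabla v)\big)=-\rho j_a\,g(\rho\Phi_a,\rho v),\qquad v=\varphi_\rho\text{ on }\partial B .$$
Equivalently, $v=T(a,\rho,\varphi_\rho,v)$, where
$$T(a,\rho,b,v)=\mathcal S\Big(\nabla v-j_aL_aN(L_a^{T}\nabla v),\ -\rho j_a\,g(\rho\Phi_a,\rho v),\ b\Big).$$

The space $C^\alpha(\bar B)$ is a Banach algebra, and $N$, $g$ and $a\mapsto L_a$ are given by convergent power series near $0$. So $T$ is an analytic map from a neighbourhood of $0$ in $\mathbb R^n\times\mathbb R\times Y\times Y$ to $Y$. Since $N(\xi)=\xi+O(|\xi|^3)$, both $T$ and $D_vT$ vanish at $0$. By the implicit function theorem, the small solutions of $v=T(a,\rho,b,v)$ are given by an analytic map $v=\mathcal V(a,\rho,b)$.

We have $\|\varphi_\rho\circ\Phi_a\|_Y=O(\rho^\alpha)$ uniformly in $a$. So for a fixed small $\rho>0$ and all small $a$, $\varphi_\rho\circ\Phi_a=\mathcal V(a,\rho,\varphi_\rho)$. Evaluating at $y=0$ gives
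$$\varphi_\rho(a)=\mathcal V(a,\rho,\varphi_\rho)(0).$$
The right side is analytic in $a$. Hence $\varphi$ is analytic near $0$. ∎

## 5. Identifying the level set: proof of (b)

Let $Z\subset U$ be a Borel null set such that, at each $x\in U\setminus Z$, we have $\nabla u(x)\ne0$ and $(u(x+ry)-u(x))/r\to\nabla u(x)\cdot y$ in $L^1_{\rm loc}$. Then $|Du|(Z)=0$, so by coarea $\mathcal H^n(Z\cap M_c)=0$ for a.e. $c$.

At $x\in M_c\cap U\setminus Z$ the set $E_c$ has density $\frac12$, which forces $u(x)=c$. The blow-up of $E_c$ at $x$ is therefore $\{\nabla u(x)\cdot y>0\}$. Hence $\nu_c(x)=\nabla u(x)/|\nabla u(x)|$.

Conversely, suppose that $u(x)=c$ and $x\notin\overline{M_c}$. Then $\chi_{E_c}$ is a.e. constant near $x$. So $c$ is the essential supremum or infimum of $u$ on some ball with rational centre and radius. Apart from these countably many levels, $\{u=c\}\subset\overline{M_c}$.

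Finally, for $c$ as in Lemma 1, the inequality $e^{\Lambda r}A_r1\ge1$ extends by continuity to $\overline{M_c}$. So $M_c$ has positive lower $n$-dimensional density at every point of $\overline{M_c}$, and therefore $\mathcal H^n(\overline{M_c}\setminus M_c)=0$. ∎

This completes the proof of the theorem.

## Appendix. Pointwise analyticity of $K$ is not enough

This appendix is not used above. Its only purpose is to justify reading the hypothesis of [GLV] as (A).

**Proposition 5.** *Let $d=p=q=2$. There are $K,\lambda,f$ satisfying all the assumptions of §1 except (A), and a minimizer $u\in C_c^\infty$ with $u\ne f$, such that for $0<c<1$ the set $\{u=c\}$ is a nowhere analytic curve on which $\nabla u\neq0$.*

*Proof.* We ignore the normalization $\int K=1$, which can be absorbed in $\lambda$.

*Reduction.* Let $\sigma>0$ be smooth and nowhere analytic on the unit circle, and put $\tau(x)=|x|/\sigma(x/|x|)$. Let $u=\psi(\tau)$, where $\psi$ is smooth, equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and has $\psi'<0$ on $(1,2)$. The level curves of $u$ are as required. Choose $z_0\in C_c^\infty$ with $|z_0|\le1$ and $z_0=-\nabla\tau/|\nabla\tau|$ on $\{1\le\tau\le2\}$.

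It suffices to find $K$ and a Schwartz field $W$ such that $z=K*K*W$ satisfies $|z|\le1$ everywhere and $z=z_0$ on $\operatorname{supp}z_0$. Indeed, take $\lambda=\frac12$ and $f=u-\operatorname{div}W$, so that $g=-\operatorname{div}z$. Every $v\in BV$ of finite energy lies in $L^2$ and satisfies $\int gv\le TV(v)$, with equality for $v=u$. Hence $f\ne u$, and by convexity
$$\mathcal E(v)\ge TV(v)+\tfrac12\|F\|_2^2-\int g(v-u)\ge\mathcal E(u).$$

*The kernel.* Fix $\gamma\in(0,1)$ with $(1-\gamma^2)\|\hat z_0\|_1\le\frac14$. For $j\in\mathbb Z\setminus\{0\}$ and large $R$, put
$$G_j(x)=e^{-\gamma^{-|j|}|x|^2},\qquad y_j=\operatorname{sgn}(j)\,R\,4^{j^2}e_1,\qquad K=\sum_jG_j(\cdot-y_j).$$
This kernel is positive, even, bounded, integrable and entire. We have $\hat G_j=\pi\gamma^{|j|}e^{-\gamma^{|j|}|\xi|^2/4}$ and $\hat K=2\sum_{j\ge1}\hat G_j\cos(y_j\cdot\xi)$. For a.e. fixed $\xi_1$, this is the Laplace transform, at $\xi_2^2$, of a nonzero compactly supported measure. So $\hat K\neq0$ a.e., and convolution with $K$ is injective on $L^1+L^2$.

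Let $\ell=\sum_j\hat G_j^2$. All its derivatives are bounded and $\ell\ge c(1+|\xi|)^{-4}$, so division by $\ell$ is continuous on the Schwartz space. Since $\hat G_{j+1}\ge\gamma\hat G_j$ for $j\ge1$, we also have $\hat G_j^2\le(1-\gamma^2)\ell$. Define
$$\hat\Gamma_{ik}=\hat G_i\hat G_k/\ell\in[0,1-\gamma^2],\qquad\Gamma=\sum_{i+k\ne0}\Gamma_{ik}(\cdot-y_i-y_k).$$
With $m=\max(|i|,|k|)$, we have
$$|x|\,|\partial^\beta\Gamma_{ik}(x)|\le C\|\nabla(\xi^\beta\hat\Gamma_{ik})\|_1\le (C_{\beta,\gamma})^m,\qquad|y_i+y_k|\ge\tfrac12R\,4^{m^2}.$$
So $\Gamma\to0$ in $C^\infty_{\rm loc}$ as $R\to\infty$.

*The field.* Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}z_0$. For large $R$, a Neumann series solves
$$\zeta+\chi\,(\Gamma*\zeta)=z_0$$
with $\zeta$ supported in $\operatorname{supp}\chi$, and $\zeta\to z_0$ in $C^\infty$ as $R\to\infty$. Put $\hat W=\hat\zeta/\ell$. Then
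$$z=K*K*W=\zeta+\Gamma*\zeta=z_0+(1-\chi)\,\Gamma*\zeta .$$

It remains to check that $|\Gamma*\zeta|\le1$. The points $y_i+y_k$ for distinct unordered pairs with $i+k\ne0$ are $R$-separated. So at any $x$, at most two terms of $\Gamma*\zeta$ are centred at distance less than $R/2$. They contribute at most $2(1-\gamma^2)\|\hat\zeta\|_1\le\frac12+o(1)$. Since $W$ stays bounded in the Schwartz space,
$$|\Gamma_{ik}*\zeta(x)|=|G_i*G_k*W(x)|\le C'\gamma^{|i|+|k|}/|x|$$
with $C'$ independent of $R,i,k$. So the other terms contribute $O(1/R)$ in total. Thus $|\Gamma*\zeta|\le1$ for large $R$. ∎
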